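# Weak solutions of the pressureless degenerate Navier–Stokes system with attraction–repulsion: the full range of singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mucha, Szlenk and Zatorska constructed global weak solutions of the pressureless Navier–Stokes system on $\mathbb R^3$ with viscosity $\rho$ and interaction kernel $|x|^{-\alpha}+|x|^2/2$. They assumed $0<\alpha<2$ and logarithmically improved moments of the data. We prove global existence in every dimension $d$ for the whole range $0<\alpha<d$, assuming only finite energy and $\sqrt{\rho_0}\in H^1$. The theorem covers a class of kernels containing every locally integrable repulsive–attractive power law, and it allows an optional pressure.

## 1. Introduction

We study, on $(0,\infty)\times\mathbb R^d$, the system
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\operatorname{div}(\rho\,\mathbb Du)+\rho\nabla(K*\rho)+\kappa\nabla\rho^\gamma=0.
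\end{aligned}\tag{1.1}
$$
Here $\mathbb Du$ is the symmetric gradient, $\kappa\ge0$ and $\gamma>1$. The main case is the pressureless one, $\kappa=0$, with
$$
K(x)=|x|^{-\alpha}+\tfrac12|x|^2.\tag{1.2}
$$

### 1.1. Known results

Let $F(s)=\frac{1+s^2}{2}\ln(1+s^2)$. Mucha, Szlenk and Zatorska [9, Theorem 2.3] proved global existence for $d=3$, $\kappa=0$ and the kernel (1.2) with $0<\alpha<2$. They assume $\sqrt{\rho_0}\in H^1$ and
$$
\int\rho_0F(|u_0|)\,dx+\iint F(|x-y|)\rho_0(x)\rho_0(y)\,dx\,dy<\infty.\tag{1.3}
$$
Their solutions satisfy an energy estimate, a Bresch–Desjardins (BD) estimate [3], and a Mellet–Vasseur estimate [8] that propagates (1.3). They point out that they cannot close the last estimate for $\alpha\ge2$. To my knowledge, theirs is the best result for the multidimensional pressureless problem with general large data.

For $K=0$ and $\kappa>0$, weak solutions were constructed by Vasseur and Yu [11] and by Li and Xin [7]. Lacroix-Violet and Vasseur [6] removed the logarithmic assumption on $\mathbb T^2$ and $\mathbb T^3$ by renormalizing the velocity; see [1] for the whole space. Other results with nonlocal forces concern the Poisson kernel with pressure [12], spherically symmetric flows with pressure [4], or one space dimension [5].

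### 1.2. Results

We write $(\nabla u)_{ij}=\partial_ju_i$ and $\hat w(\xi)=\int e^{-ix\cdot\xi}w\,dx$. The symmetric and antisymmetric parts of a matrix $H$ are $H^s$ and $H^a$. Put $\Pi(r)=\kappa r^\gamma/(\gamma-1)$. Terms containing the factor $\kappa$ are omitted when $\kappa=0$.

We assume that, up to an additive constant, $K=R+W$ with $R$ and $W$ even and:

* **(K1)** $R\in L^1(\mathbb R^d)$, $R\ge0$ and $\hat R\ge0$.
* **(K2)** $W\in C^2(\mathbb R^d)$, $W\ge0$, and $\Delta W\le\lambda_0+\lambda_1W$ for some $\lambda_0,\lambda_1\ge0$. For each $\eta>0$ there is $C_\eta>0$ with $|\nabla W|\le\eta W+C_\eta$.

Define
$$
U(\rho)=\tfrac12\iint(R+W)(x-y)\rho(x)\rho(y)\,dx\,dy+\int\Pi(\rho)\,dx,
$$
$$
E=\tfrac12\|\sqrt\rho\,u\|_2^2+U(\rho),\qquad
\mathcal B=\tfrac12\|\sqrt\rho\,u+2\nabla\sqrt\rho\|_2^2+U(\rho),
$$
$$
D(\rho)=(2\pi)^{-d}\int\hat R(\xi)|\xi|^2|\hat\rho(\xi)|^2d\xi+\frac{4\kappa}{\gamma}\|\nabla\rho^{\gamma/2}\|_2^2 .
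$$

If $\sqrt\rho\in H^1$, then $\nabla\rho\in L^1$, so $\nabla(R*\rho)=R*\nabla\rho\in L^1$. By (K2) with $\eta=1$, we have $W(x+z)+C\le e^{|z|}(W(x)+C)$. Hence $U(\rho)<\infty$ implies $W*\rho\in C^1$. The force in (1.1) is therefore
$$
f=\rho\,(R*\nabla\rho)+\rho\,(\nabla W*\rho)+\kappa\nabla\rho^\gamma .
$$

**Definition.** A pair $(\rho,u)$ with $\rho\geq 0$ is a *global weak solution* with data $(\rho_0,u_0)$ if the following hold for every $T<\infty$.

1. $\rho\in C([0,T];L^1)$, $\sqrt\rho\in L^\infty(0,T;H^1)$, $E\in L^\infty(0,T)$ and $f\in L^1((0,T)\times\mathbb R^d)$.
2. There is a matrix field $G\in L^2((0,T)\times\mathbb R^d)$, vanishing on $\{\rho=0\}$ and playing the role of $\sqrt\rho\,\nabla u$, such that
$$
\sqrt\rho\,G=\nabla(\rho u)-2\sqrt\rho\,u\otimes\nabla\sqrt\rho\quad\text{in }\mathcal D'.\tag{1.4}
$$
3. The continuity equation holds in $\mathcal D'$, $\rho(0)=\rho_0$, and for all $\psi\in C_c^\infty([0,T)\times\mathbb R^d;\mathbb R^d)$,
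$$
\int\rho_0u_0\cdot\psi(0)+\int_0^T\!\!\int\Big[\rho u\cdot\partial_t\psi+(\rho u\otimes u-\sqrt\rho\,G^s):\nabla\psi-f\cdot\psi\Big]=0.\tag{1.5}
$$

The viscous stress is thus interpreted as in [6] and [9, Remark 2.2].

**Theorem 1.** *Let $d\ge1$, $\kappa\ge0$, $\gamma>1$, and assume (K1) and (K2). Suppose that $\rho_0\ge0$ has mass $M>0$ and*
$$
\sqrt{\rho_0}\in H^1(\mathbb R^d),\qquad \sqrt{\rho_0}\,u_0\in L^2(\mathbb R^d),\qquad U(\rho_0)<\infty .
$$
*Let $E_0,\mathcal B_0$ be the values of $E,\mathcal B$ at the data. Then (1.1) has a global weak solution. It conserves mass, and for a.e. $t>0$,*
$$
E(t)+\int_0^t\|G^s\|_2^2\le E_0,\tag{1.6}
$$
$$
\mathcal B(t)+\int_0^t\big(\|G^a\|_2^2+D(\rho)\big)\le\mathcal B_0+(\lambda_0M^2+2\lambda_1E_0)\,t.\tag{1.7}
$$

Let $P_s(x)=|x|^s/s$ for $s\ne0$, and $P_0(x)=\ln|x|$.

**Corollary 2.** *Theorem 1 applies to every kernel*
$$
K=c_aP_q-c_rP_p,\qquad c_a,c_r>0,\qquad -d<p<q<\infty .
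$$
*In particular, it applies to (1.2) for all $0<\alpha<d$. For (1.2) with $d=3$, $\kappa=0$ and $0<\alpha<3$, a global weak solution exists whenever*
$$
\sqrt{\rho_0}\in H^1(\mathbb R^3),\qquad \int\rho_0\,(|u_0|^2+|x|^2)\,dx<\infty .
$$

The range $\alpha<d$ is optimal for finite-energy solutions. Indeed, if $\rho\ne0$, the autocorrelation of $\min(\rho,1)$ is continuous and positive at the origin. The interaction energy is therefore infinite for $\alpha\ge d$.

Under the hypotheses of [9], our solutions also satisfy the remaining estimate of that paper.

**Theorem 3.** *Let $d\ge3$, $\kappa=0$, and let $K$ be given by (1.2) with $0<\alpha<2$. If the data in Theorem 1 also satisfy (1.3), then the solution constructed below satisfies, for every $T<\infty$,*
$$
\operatorname*{ess\,sup}_{0<t<T}\Big(\int\rho F(|u|)\,dx+\iint F(|x-y|)\rho(x)\rho(y)\,dx\,dy\Big)<\infty .
$$

Compared with [9], we thus cover the missing range $2\le\alpha<3$, remove (1.3) for all $\alpha$, and allow any dimension and much more general kernels. We do not claim the Mellet–Vasseur estimate for $\alpha\ge2$; the existence proof does not use it.

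### 1.3. Method

The proof has three main ingredients.

* We use a Galerkin scheme in which $\rho$ and the *momentum* $\rho u$ are trigonometric polynomials, and the *velocity* equation is projected. The energy and BD identities then both hold exactly.
* Pointwise and Fourier positivity of $R$ give the dimension-free inequality
$$
\Big(\int\rho\,|R*\nabla\rho|\Big)^2\le\Big(\int\rho\,R*\rho\Big)\Big(\int\nabla\rho\cdot R*\nabla\rho\Big).
$$
It bounds the singular force in $L^1$ by the energy and the BD dissipation.
* We pass to the limit with a truncated velocity and a logarithmic cutoff in the density. Integrability of the force is enough to remove both afterwards.

Velocity renormalization is due to [6], building on [11]. Density cutoffs were used in [2, 6, 11], expanding tori in [1, 7, 9], and Fourier positivity in the BD estimate in [9]. Regularization by capillarity and a singular pressure goes back to Bresch and Desjardins.

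Apart from textbook facts, we use only the Aubin–Lions–Simon lemma [10, Corollary 4]. Let $X\Subset Y\subset Z$ be Banach spaces. A set bounded in $L^2(0,T;X)$, with time derivatives bounded in $L^1(0,T;Z)$, is relatively compact in $L^2(0,T;Y)$. A set bounded in $L^\infty(0,T;X)$, with time derivatives bounded in $L^2(0,T;Z)$, is relatively compact in $C([0,T];Y)$.

Throughout, $L^p_tX=L^p(0,T;X)$. Subsequences are chosen diagonally so that they work for every $T$. We fix an even $\zeta\in C_c^\infty((-2,2))$ that is nonincreasing on $[0,\infty)$ and equals $1$ on $[-1,1]$. For vectors, $\zeta(x)=\zeta(|x|)$.

## 2. A regularized periodic problem

Fix a torus $\mathbb T=\mathbb R^d/L\mathbb Z^d$, an even nonnegative $J\in L^1(\mathbb T)$, and numbers $0<a<b$ and $\delta>0$. Periodic convolution is denoted by $\star$. Put
$$
h(r)=(r-a)^{-k}+(b-r)^{-k}\quad(a<r<b),\qquad k=d+1,
$$
$$
U_\delta(\rho)=\int_{\mathbb T}\Big[\tfrac12\rho\,J\star\rho+\Pi(\rho)+\delta h(\rho)+\tfrac\delta2|\nabla\rho|^2\Big],
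$$
$$
D_\delta(\rho)=\int_{\mathbb T}\Big[\nabla\rho\cdot J\star\nabla\rho+(\Pi''+\delta h'')(\rho)|\nabla\rho|^2+\delta|\Delta\rho|^2\Big].
$$
Define $E_\delta,\mathcal B_\delta$ like $E,\mathcal B$, with integration over $\mathbb T$ and $U_\delta$ in place of $U$. Consider
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tu=\operatorname{div}\Sigma+g,\tag{2.1}
$$
where
$$
\Sigma=\mathbb Du+\delta\Delta\rho\,I,\qquad
g=-u\cdot\nabla u+\mathbb Du\,\nabla\ln\rho-J\star\nabla\rho-(\Pi''+\delta h'')(\rho)\nabla\rho .
$$

**Proposition 4.** *Let $\rho^0\in H^1(\mathbb T)$ take values in a compact subinterval of $(a,b)$, and let $u^0\in L^2(\mathbb T)$. Then (2.1) has a global distributional solution with these data such that $a<\rho<b$ a.e. and, for every $T$,*
$$
\rho\in C_tL^2\cap L^\infty_tH^1\cap L^2_tH^2,\qquad u\in L^\infty_tL^2\cap L^2_tH^1,\qquad g\in L^1_{t,x}.
$$
*For a.e. $t$,*
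$$
\begin{aligned}
E_\delta(t)+\int_0^t\|\sqrt\rho\,\mathbb Du\|_2^2&\le E_\delta(0),\\
\mathcal B_\delta(t)+\int_0^t\big(\|\sqrt\rho\,(\nabla u)^a\|_2^2+D_\delta(\rho)\big)&\le\mathcal B_\delta(0).
\end{aligned}\tag{2.2}
$$

**Proof.** *Step 1: the scheme.* Let $X_N$ be the space of real trigonometric polynomials of degree at most $N$ in each variable, and let $\mathsf P_N$ be the orthogonal projection onto it. For $(\rho,m)\in X_N\times X_N^d$ with $a<\rho<b$, set $u=m/\rho$ and solve
$$
\partial_t\rho=-\operatorname{div}m,\qquad \mathsf P_N\mathcal R=0,\qquad \mathcal R:=\partial_tu-\operatorname{div}\Sigma-g.\tag{2.3}
$$
We have $\partial_tu=\rho^{-1}\partial_tm+\rho^{-2}m\operatorname{div}m$. The map $z\mapsto\mathsf P_N(z/\rho)$ is symmetric and positive definite on $X_N^d$. So (2.3) is a smooth ODE on an open set.

Take for $\rho(0)$ the $N$-th Fejér mean of $\rho^0$, and take $m(0)=\mathsf P_N(\rho^0u^0)$. Fejér means preserve upper and lower bounds. Hence $(\rho(0),u(0))\to(\rho^0,u^0)$ in $H^1\times L^2$ as $N\to\infty$, and the initial values of $E_\delta$ and $\mathcal B_\delta$ converge.

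*Step 2: the two identities.* Let $\Phi=J\star\rho+\Pi'(\rho)+\delta h'(\rho)-\delta\Delta\rho$. Then
$$
\rho(\partial_t+u\cdot\nabla)u-\operatorname{div}(\rho\,\mathbb Du)+\rho\nabla\Phi=\rho\mathcal R.\tag{2.4}
$$
The continuity equation holds exactly. Dividing it by $\rho$ and differentiating gives
$$
\rho(\partial_t+u\cdot\nabla)\nabla\ln\rho+\operatorname{div}(\rho(\nabla u)^T)=0 .
$$
Thus $v=u+\nabla\ln\rho$ satisfies
$$
\rho(\partial_t+u\cdot\nabla)v-\operatorname{div}(\rho(\nabla u)^a)+\rho\nabla\Phi=\rho\mathcal R.\tag{2.5}
$$
Both $\rho u=m$ and $\rho v=m+\nabla\rho$ belong to $X_N^d$, so both are orthogonal to $\mathcal R$. Moreover,
$$
(\nabla v)^a=(\nabla u)^a,\qquad \int\rho u\cdot\nabla\Phi=\frac d{dt}U_\delta(\rho),\qquad \int\nabla\rho\cdot\nabla\Phi=D_\delta(\rho).
$$
Testing (2.4) with $u$ and (2.5) with $v$ gives (2.2), with equality.

*Step 3: global solvability.* The energy bounds $\|m\|_2$ and $\int h(\rho)$. The set
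$$
\Big\{\rho\in X_N:\ a<\rho<b,\ \int h(\rho)\le C\Big\}
$$
is compact. Indeed, a limit point is Lipschitz, so if it touched $a$ or $b$, then $\int h(\rho)$ would be infinite because $k>d$. This would contradict Fatou's lemma. The solution $(\rho_N,u_N)$ of (2.3) is therefore global.

*Step 4: bounds independent of $N$.* The energy bounds $\rho_N$ in $L^\infty_tH^1$, and
$$
\Big|\int\nabla\rho_N\cdot J\star\nabla\rho_N\Big|\le\|J\|_1\|\nabla\rho_N\|_2^2 .
$$
Since $\rho_N>a$, (2.2) bounds $u_N$ in $L^\infty_tL^2\cap L^2_tH^1$, $\rho_N$ in $L^2_tH^2$, and $\sqrt{h''(\rho_N)}\,\nabla\rho_N$ in $L^2_{t,x}$.

Consequently $(\rho_N-a)^{-k/2}$ and $(b-\rho_N)^{-k/2}$ are bounded in $L^\infty_tL^2\cap L^2_tH^1\subset L^{2+4/d}_{t,x}$. So $h''(\rho_N)$ is bounded in $L^p_{t,x}$ with $p=(1+2/d)/(1+2/k)>1$. It follows that $h''(\rho_N)\nabla\rho_N$ is bounded in $L^{2p/(p+1)}_{t,x}$, and hence is uniformly integrable.

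*Step 5: the limit.* The derivative $\partial_t\rho_N$ is bounded in $L^\infty_tH^{-1}$. Along a subsequence, $\rho_N\to\rho$ in $C_tL^2\cap L^2_tH^1$ and weakly in $L^2_tH^2$, with $\rho_N$ and $\nabla\rho_N$ converging a.e. Fatou's lemma gives $a<\rho<b$ a.e. By Vitali's theorem, $h''(\rho_N)\nabla\rho_N\to h''(\rho)\nabla\rho$ in $L^1_{t,x}$.

By (2.3), $\partial_t\mathsf P_Nu_N$ is bounded in $L^1_tH^{-s}$ for $s>d/2+1$. Also $\|u_N-\mathsf P_Nu_N\|_{L^2_{t,x}}\le C/N$. So, along a subsequence, $u_N\to u$ strongly in $L^2_{t,x}$ and weakly in $L^2_tH^1$.

The first two terms of $g_N$ are products of a strongly and a weakly convergent sequence in $L^2_{t,x}$. Hence $g_N\rightharpoonup g$ in $L^1_{t,x}$, and $\Sigma_N\rightharpoonup\Sigma$ in $L^2_{t,x}$. We obtain (2.1), with its initial data, for test functions that are trigonometric polynomials in $x$, and then for all smooth ones by density.

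Along a further subsequence, $(\rho_N,u_N)(t)\to(\rho,u)(t)$ in $H^1\times L^2$ for a.e. $t$. The terms of (2.2) containing $J$ converge, and the others are lower semicontinuous. This proves (2.2). ∎

Let $\mathcal T$ be the set of $\varphi\in C^\infty(\mathbb R^d)$ whose gradient $\varphi'$ has compact support. Such functions are bounded. We write $\varphi''$ for the Hessian. For $\chi\in C_c^\infty((0,\infty))$, $\varphi\in\mathcal T$ and a scalar test function $\psi$, put
$$
\begin{aligned}
\mathcal L(\chi,\varphi,\psi)={}&\int\rho^0\chi(\rho^0)\varphi(u^0)\psi(0)\\
&+\int_0^T\!\!\int\chi(\rho)\Big[\rho\varphi(u)(\partial_t\psi+u\cdot\nabla\psi)-\sqrt\rho\,G^s\varphi'(u)\cdot\nabla\psi-f\cdot\varphi'(u)\psi\Big].
\end{aligned}\tag{2.6}
$$
For the solution in Proposition 4 we take $G=\sqrt\rho\,\nabla u$ and $f=\rho\,J\star\nabla\rho+\kappa\nabla\rho^\gamma$.

**Lemma 5.** *Let $\psi\in C_c^\infty([0,T)\times\mathbb T)$ and $Y=\rho\chi(\rho)\varphi'(u)$. Then $\mathcal L(\chi,\varphi,\psi)=\mathrm I+\mathrm{II}+\mathrm{III}$, where*
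$$
\begin{aligned}
\mathrm I&=\int_0^T\!\!\int\psi\,\chi(\rho)\,G^s:(\varphi''(u)G),\\
\mathrm{II}&=\int_0^T\!\!\int\psi\,\rho\chi'(\rho)\Big[\sqrt\rho\,\varphi(u)\operatorname{tr}G+2G^s\varphi'(u)\cdot\nabla\sqrt\rho\Big],\\
\mathrm{III}&=\delta\int_0^T\!\!\int\Big[h''(\rho)\nabla\rho\cdot Y\psi+\Delta\rho\,\operatorname{div}(Y\psi)\Big].
\end{aligned}
$$

**Proof.** Put $\beta(r)=r\chi(r)$. Since $\partial_t\rho=-u\cdot\nabla\rho-\rho\operatorname{div}u\in L^1_{t,x}$, the function $\beta(\rho)$ belongs to $W^{1,1}_{t,x}\cap L^\infty$. Its initial trace is $\beta(\rho^0)$.

Let a superscript $\varepsilon$ denote mollification in $x$. Then $u^\varepsilon$ is absolutely continuous in time, starts from $(u^0)^\varepsilon$, and satisfies $\partial_tu^\varepsilon=\operatorname{div}\Sigma^\varepsilon+g^\varepsilon$. With $z_\varepsilon=\beta(\rho)\varphi'(u^\varepsilon)\psi$, the product rule gives
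$$
\begin{aligned}
0={}&\int\beta(\rho^0)\varphi(u^\varepsilon(0))\psi(0)\\
&+\int_0^T\!\!\int\Big[\beta(\rho)\varphi(u^\varepsilon)\partial_t\psi+\beta'(\rho)\partial_t\rho\,\varphi(u^\varepsilon)\psi+g^\varepsilon\cdot z_\varepsilon-\Sigma^\varepsilon:\nabla z_\varepsilon\Big].
\end{aligned}
$$
The fields $z_\varepsilon$ are uniformly bounded and converge to $z=Y\psi$ in $L^2_tH^1$. Also $g^\varepsilon\to g$ in $L^1_{t,x}$ and $\Sigma^\varepsilon\to\Sigma$ in $L^2_{t,x}$. So the identity holds with $\varepsilon$ removed.

Since $\beta(\rho)\varphi(u)$ and $u$ lie in $L^2_tH^1$, integration by parts gives
$$
\int\big[\beta'(\rho)\partial_t\rho\,\varphi(u)\psi-(u\cdot\nabla u)\cdot z\big]
=\int\varphi(u)\big[\beta(\rho)u\cdot\nabla\psi-\rho^2\chi'(\rho)\psi\operatorname{div}u\big].
$$
The viscous terms combine to
$$
(\mathbb Du\,\nabla\ln\rho)\cdot z-\mathbb Du:\nabla z=-\rho\,\mathbb Du:\nabla\big(\chi(\rho)\varphi'(u)\psi\big).
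$$
Expanding the last gradient proves the lemma. ∎

## 3. The approximating sequence

We now assume the hypotheses of Theorem 1. For each $n\ge1$ we choose the parameters in the following order.

**The kernel.** Let $\vartheta_n$ be smooth, concave and nondecreasing on $[0,\infty)$, with $\vartheta_n(s)=s$ on $[0,n]$ and $\vartheta_n$ constant on $[2n,\infty)$. Choose $r_n\ge4n$ so large that $Z_n=2n(1-\zeta(x/r_n))$ satisfies $|\nabla Z_n|+|\Delta Z_n|\le1/n$. Put
$$
W_n=\vartheta_n(W+Z_n).
$$
This function is constant outside the ball $B_{2r_n}$ and is at most $W$ on $B_{4n}$. On any given compact set it equals $W$ for large $n$. Since $0\le\vartheta_n'\le1$, $\vartheta_n''\le0$ and $s\vartheta_n'(s)\le\vartheta_n(s)$,
$$
\Delta W_n\le\lambda_0+\tfrac1n+\lambda_1W_n,\qquad |\nabla W_n|\le\eta W_n+C_\eta+1.\tag{3.1}
$$

Choose $L_n>4r_n$ with $nM\int_{|z|>L_n/2}R\le1/n$. Identify the torus of period $L_n$ with $Q_n=[-L_n/2,L_n/2)^d$. From now on, $W_n$ denotes the periodic extension of $W_n|_{Q_n}$; it is $C^2$ and satisfies (3.1). Set
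$$
R_n=\sum_{j\in\mathbb Z^d}R(\cdot+L_nj),\qquad J_n=R_n+W_n .
$$

**The data.** Let $\tilde\rho_n=\zeta(x/n)^2\min(\rho_0,n)$. Then $\tilde\rho_n\le\rho_0$, its support lies in $B_{2n}$, and $\sqrt{\tilde\rho_n}\to\sqrt{\rho_0}$ in $H^1$ and a.e. By the choice of $L_n$,
$$
\int_{Q_n}\tilde\rho_n\,J_n\star\tilde\rho_n\le\iint(R+W)(x-y)\rho_0(x)\rho_0(y)\,dx\,dy+\tfrac1n .
$$
On $Q_n$ put
$$
\rho_n^0=(\sqrt{\tilde\rho_n}+c_n)^2,\qquad u_n^0=\sqrt{\rho_0}\,u_0\big/\sqrt{\rho_n^0}.
$$
Take $c_n\in(0,1/n)$ so small that replacing $\tilde\rho_n$ by $\rho_n^0$ changes the mass, the interaction energy and $\int_{Q_n}\Pi$ by at most $1/n$ each.

Finally, let $a_n=c_n^2/2$ and $b_n=(\sqrt n+2)^2$, and let $h_n$ be the corresponding function $h$. Choose $\delta_n\in(0,1/n)$ with
$$
\delta_n\int_{Q_n}\big(h_n(\rho_n^0)+|\nabla\rho_n^0|^2\big)\le\tfrac1n .
$$

Let $(\rho_n,u_n)$ be the solution given by Proposition 4. Denote its conserved mass by $M_n$ and its other associated quantities by $E_n,\mathcal B_n,G_n,f_n,\mathcal L_n$. By construction, $1_{Q_n}\rho_n^0\to\rho_0$ in $L^1$ and a.e., $u_n^0\to u_0$ a.e. on $\{\rho_0>0\}$, and
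$$
M_n\to M,\qquad \limsup_n E_n(0)\le E_0,\qquad \limsup_n\mathcal B_n(0)\le\mathcal B_0.\tag{3.2}
$$

**Uniform bounds.** For $v,w\in L^2(Q_n)$ set $\langle v,w\rangle_n=\int_{Q_n}v\cdot R_n\star w$. Convolution with $R_n$ has the Fourier multiplier $\hat R(\xi)\in[0,\|R\|_1]$, where $\xi\in(2\pi/L_n)\mathbb Z^d$. So this form is symmetric and nonnegative, and
$$
\|R_n\star v\|_{L^2(Q_n)}^2\le\|R\|_1\langle v,v\rangle_n.\tag{3.3}
$$
By (3.1) and the energy inequality,
$$
-\int_{Q_n}\nabla\rho_n\cdot W_n\star\nabla\rho_n=\int_{Q_n}\rho_n\,(\Delta W_n)\star\rho_n\le(\lambda_0+\tfrac1n)M_n^2+2\lambda_1E_n(0)=:\sigma_n .
$$
Thus (2.2) gives, for a.e. $t$ and with norms over $Q_n$,
$$
E_n(t)+\int_0^t\|G_n^s\|_2^2\le E_n(0),\tag{3.4}
$$
$$
\mathcal B_n(t)+\int_0^t\Big(\|G_n^a\|_2^2+\langle\nabla\rho_n,\nabla\rho_n\rangle_n+\frac{4\kappa}\gamma\|\nabla\rho_n^{\gamma/2}\|_2^2+\delta_n\|\Delta\rho_n\|_2^2\Big)\le\mathcal B_n(0)+\sigma_nt.\tag{3.5}
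$$
All terms are nonnegative. In particular, $\sqrt{\rho_n}\,u_n$ and $\nabla\sqrt{\rho_n}$ are bounded in $L^\infty_tL^2$, and
$$
\Lambda_T:=\sup_n\int_0^T\|G_n\|_2^2<\infty .
$$

## 4. Compactness

All quantities indexed by $n$, other than the kernels, are now computed on the torus, restricted to $Q_n$, and extended by zero. Constants do not depend on $n$.

### 4.1. The density

The sequence $\rho_n$ is bounded in $L^\infty_tW^{1,1}(Q_n)$, and
$$
\partial_t\rho_n=-\sqrt{\rho_n}\operatorname{tr}G_n-2\sqrt{\rho_n}\,u_n\cdot\nabla\sqrt{\rho_n}
$$
is bounded in $L^2_tL^1$. So a subsequence converges in $C_tL^1_{\rm loc}$. For $4r<L_n$ and $t\le T$, the continuity equation gives
$$
\int\rho_n(t)(1-\zeta(x/r))\le\int\rho_n^0(1-\zeta(x/r))+CT/r .
$$
The tails are therefore uniformly small. Passing to a subsequence,
$$
\rho_n\to\rho\ \text{ in }C_tL^1(\mathbb R^d)\text{ and a.e.},\qquad \sqrt{\rho_n}\to\sqrt\rho\ \text{ in }C_tL^2(\mathbb R^d).\tag{4.1}
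$$
Hence $\rho(0)=\rho_0$ and $\int\rho(t)=M$.

The uniform bounds give $\nabla\sqrt{\rho_n}\rightharpoonup\nabla\sqrt\rho$ in $L^2_{t,x}$, and also in $L^2_x$ for a.e. $t$. If $\kappa>0$, they give $\rho^{\gamma/2}\in L^2_tH^1$ and $\nabla\rho_n^{\gamma/2}\rightharpoonup\nabla\rho^{\gamma/2}$ in $L^2_{t,x}$. Since $R_n\ge R$ and $W_n\to W$ pointwise, Fatou's lemma yields
$$
U(\rho(t))\le\liminf_nU_{\delta_n}(\rho_n(t))\le E_0\quad\text{for a.e. }t.\tag{4.2}
$$

### 4.2. The force

**Lemma 6.** *The force $f$ associated with $\rho$ belongs to $L^1_{t,x}$ and vanishes a.e. on $\{\rho=0\}$. For $\chi\in C_c^\infty((0,\infty))$, the sequence $\chi(\rho_n)f_n$ is bounded in $L^1_{t,x}$. If $w_n$ are uniformly bounded vector fields and $w_n\to w$ a.e. on $\{\rho>0\}$, then*
$$
\int_0^T\!\!\int\chi(\rho_n)f_n\cdot w_n\longrightarrow\int_0^T\!\!\int\chi(\rho)f\cdot w .
$$

**Proof.** Put $V_n=R_n\star\rho_n$ and $V=R*\rho$. We treat separately the three terms of
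$$
f_n=\rho_n\nabla V_n+\rho_n\,(\nabla W_n\star\rho_n)+2\kappa\rho_n^{\gamma/2}\nabla\rho_n^{\gamma/2}.
$$

*The singular term.* By (4.1), $R*\rho_n\to V$ in $C_tL^1$. The definition of $R_n$ gives
$$
\int_{Q_n}|V_n-R*\rho_n|=\int_{\mathbb R^d\setminus Q_n}R*\rho_n\longrightarrow0
$$
uniformly on $[0,T]$. By (3.3) and (3.5), $\nabla V_n$ is bounded in $L^2_{t,x}$. Hence $\nabla V_n\rightharpoonup\nabla V$ in $L^2_{t,x}$.

The fields $\rho_n\chi(\rho_n)w_n$ converge a.e. to $\rho\chi(\rho)w$ and are dominated by $C\sqrt{\rho_n}$. By (4.1), they converge in $L^2_{t,x}$. This gives the asserted bound and convergence for this term.

It remains to show that $\rho\nabla V$ is integrable. Let $e$ be a measurable vector field with $|e|\le1$. The Cauchy–Schwarz inequality for $\langle\cdot,\cdot\rangle_n$, followed by $R_n\ge0$, gives
$$
\begin{aligned}
\int\rho_ne\cdot\nabla V_n=\langle\rho_ne,\nabla\rho_n\rangle_n
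&\le\langle\rho_ne,\rho_ne\rangle_n^{1/2}\langle\nabla\rho_n,\nabla\rho_n\rangle_n^{1/2}\\
&\le\langle\rho_n,\rho_n\rangle_n^{1/2}\langle\nabla\rho_n,\nabla\rho_n\rangle_n^{1/2}.
\end{aligned}
$$
By (3.4) and (3.5), $\|\rho_n\nabla V_n\|_{L^1_{t,x}}\le C_T$. For fixed $j$, $\min(\rho_n,j)\to\min(\rho,j)$ in $L^2_{t,x}$. Hence $\min(\rho_n,j)\nabla V_n\rightharpoonup\min(\rho,j)\nabla V$ in $L^1_{t,x}$, and the limit has norm at most $C_T$. Letting $j\to\infty$ gives $\rho\nabla V\in L^1_{t,x}$.

*The regular term.* We claim that
$$
\rho_n(x)\rho_n(y)\nabla W_n(x-y)\to\rho(x)\rho(y)\nabla W(x-y)\quad\text{in }L^1((0,T)\times\mathbb R^{2d}).
$$
On $B_r\times B_r$ this follows from (4.1). By (3.1) and (3.4), the integral of the modulus of the left side over the complement of $B_r\times B_r$ is, for a.e. $t$, at most
$$
2\eta E_n(0)+2(C_\eta+1)M_n\int_{|x|>r}\rho_n(t).
$$
The analogous bound holds for the right side by (4.2). Letting $n\to\infty$, then $r\to\infty$, and then $\eta\to0$ proves the claim.

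Thus $\rho_n(\nabla W_n\star\rho_n)\to\rho(\nabla W*\rho)$ in $L^1_{t,x}$. This suffices, because $\chi(\rho_n)w_n$ converges boundedly a.e.

*The pressure.* Suppose $\kappa>0$. As for the singular term, $\rho_n^{\gamma/2}\chi(\rho_n)w_n$ converges strongly in $L^2_{t,x}$, while $\nabla\rho_n^{\gamma/2}$ converges weakly. Also $\nabla\rho^\gamma=2\rho^{\gamma/2}\nabla\rho^{\gamma/2}\in L^1_{t,x}$.

All three parts of $f$ vanish on $\{\rho=0\}$. ∎

### 4.3. The velocity

Fix $\chi\in C_c^\infty((0,\infty))$ and $\varphi\in\mathcal T$. By (3.4) and (3.5),
$$
\Theta_n=\rho_n\chi(\rho_n)\varphi(u_n)\quad\text{and}\quad Y_n=\rho_n\chi(\rho_n)\varphi'(u_n)
$$
are bounded in $L^2_tH^1(Q_n)$. Since $a_n\to0$ and $b_n\to\infty$, the functions $h_n''$ are uniformly bounded on $\operatorname{supp}\chi$ for large $n$. Moreover, $\sqrt{\delta_n}\,\Delta\rho_n$ is bounded in $L^2_{t,x}$. So the coefficients of $\psi$ and $\nabla\psi$ in the term $\mathrm{III}_n$ of Lemma 5 are $O(\sqrt{\delta_n})$ in $L^1_{t,x}$.

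Any $\psi\in C_c^\infty([0,T)\times\mathbb R^d)$ is admissible in Lemma 5 for large $n$, and we obtain
$$
\mathrm{III}_n\to0,\qquad |\mathrm{II}_n|\le C_T\|\varphi\|_{W^{1,\infty}}\|\psi\|_\infty\sup_{r>0}|r\chi'(r)|.\tag{4.3}
$$

By Lemmas 5 and 6, on each ball $B$ the derivative $\partial_t\Theta_n$ is the sum of a bounded sequence in $L^1_{t,x}$ and the divergence of another such sequence. It is therefore bounded in $L^1_tH^{-s}(B)$ for $s>d/2+1$. Hence $\Theta_n$ is relatively compact in $L^2((0,T)\times B)$.

Now define
$$
\chi_j(r)=\zeta\Big(\frac{\ln r}{j}\Big),\qquad \tau_l(v)=v\,\zeta(v/l).
$$
Then $0\le\chi_j\le1$, $\chi_j\to1$ on $(0,\infty)$, and $|r\chi_j'(r)|\le C/j$. The components of $\tau_l$ belong to $\mathcal T$, with $|\tau_l(v)|\le|v|$, $|\tau_l'|\le C$ and $|\tau_l''|\le C/l$.

The kinetic energy bound gives $\|\rho_n(u_n-\tau_l(u_n))\|_{L^1_{t,x}}\le C_T/l$. Together with (4.1), this yields
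$$
\limsup_n\|\rho_nu_n-\rho_n\chi_j(\rho_n)\tau_l(u_n)\|_{L^1_{t,x}}\le\frac{C_T}l+2l\int_0^T\!\!\int\rho\,(1-\chi_j(\rho)).
$$
The right side is arbitrarily small if we take first $l$ and then $j$ large. So $\rho_nu_n$ is relatively compact in $L^1((0,T)\times B)$ for every $B$, and a subsequence converges a.e.

Define $u=\rho^{-1}\lim_n\rho_nu_n$ on $\{\rho>0\}$ and $u=0$ elsewhere. Then
$$
u_n\to u\quad\text{a.e. on }\{\rho>0\},\tag{4.4}
$$
and $\sqrt\rho\,u\in L^\infty_tL^2$ by Fatou's lemma. For every bounded continuous function $\omega$ on $[0,\infty)\times\mathbb R^d$, (4.1) and (4.4) give
$$
\sqrt{\rho_n}\,\omega(\rho_n,u_n)\to\sqrt\rho\,\omega(\rho,u)\quad\text{in }L^2_{t,x}.\tag{4.5}
$$
In particular, $\rho_n\tau_l(u_n)\to\rho\tau_l(u)$ in $L^1_{t,x}$. Letting $l\to\infty$ gives $\rho_nu_n\to\rho u$ in $L^1_{t,x}$. The continuity equation therefore holds in the limit.

Pass to a subsequence with $G_n\rightharpoonup\tilde G$ in $L^2_{t,x}$, and set $G=1_{\{\rho>0\}}\tilde G$. In the interior of $Q_n$,
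$$
\nabla(\rho_n\tau_l(u_n))=\sqrt{\rho_n}\,\tau_l'(u_n)G_n+2\sqrt{\rho_n}\,\tau_l(u_n)\otimes\nabla\sqrt{\rho_n}.
$$
Let $n\to\infty$ using (4.5), and then let $l\to\infty$ using dominated convergence. This proves (1.4).

## 5. Proof of Theorem 1

**The momentum equation.** Let $\mathcal L$ be the functional (2.6) formed on $\mathbb R^d$ with the limit quantities and the data $(\rho_0,u_0)$. Fix $\varphi\in\mathcal T$ and $\psi\in C_c^\infty([0,T)\times\mathbb R^d)$. For each $j$,
$$
\mathcal L_n(\chi_j,\varphi,\psi)\to\mathcal L(\chi_j,\varphi,\psi).
$$
Indeed, the initial term converges by construction. In the transport terms, $\rho_n$ and $\rho_nu_n$ converge in $L^1_{t,x}$, while $\chi_j(\rho_n)\varphi(u_n)$ converges boundedly a.e. The viscous term converges by (4.5), and the force term by Lemma 6.

Since $f$ is integrable and vanishes on the vacuum, dominated convergence gives $\mathcal L(\chi_j,\varphi,\psi)\to\mathcal L(1,\varphi,\psi)$ as $j\to\infty$. By Lemma 5 and (4.3),
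$$
\limsup_n|\mathcal L_n(\chi_j,\varphi,\psi)-\mathrm I_n|\le C(\varphi,\psi,T)/j .
$$
Estimating $\mathrm I_n$ and letting $j\to\infty$, we obtain the renormalized momentum equation in the form
$$
|\mathcal L(1,\varphi,\psi)|\le\Lambda_T\|\varphi''\|_\infty\|\psi\|_\infty.\tag{5.1}
$$
The same argument gives a one-sided bound, which we use in Section 7. If $c\ge0$ and $H^s:(\varphi''(v)H)\ge-c|H|^2$ for all vectors $v$ and matrices $H$, then
$$
\mathcal L(1,\varphi,\psi)\ge-c\Lambda_T\|\psi\|_\infty\qquad\text{for }\psi\ge0.\tag{5.2}
$$

In (5.1), take for $\varphi$ the $i$-th component of $\tau_l$ and let $l\to\infty$. The right side tends to zero. The functions $\rho_0|u_0|$, $\rho|u|$, $\rho|u|^2$, $\sqrt\rho\,|G|$ and $|f|$ are integrable, so dominated convergence applies on the left. We obtain the $i$-th component of (1.5).

**The inequalities.** For a.e. $t$, the sequence $\sqrt{\rho_n}\,u_n(t)$ is bounded in $L^2$ and converges a.e. on $\Omega_t=\{\rho(t)>0\}$ to $\sqrt\rho\,u(t)$. It therefore converges weakly in $L^2(\Omega_t)$. Also $\nabla\sqrt{\rho_n}(t)\rightharpoonup\nabla\sqrt\rho(t)$, and both limits vanish a.e. outside $\Omega_t$. With (4.2), this gives
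$$
E(t)\le\liminf_nE_n(t),\qquad \mathcal B(t)\le\liminf_n\mathcal B_n(t).
$$
By Parseval's identity,
$$
\langle\nabla\rho_n,\nabla\rho_n\rangle_n=L_n^{-d}\sum_{\xi\in(2\pi/L_n)\mathbb Z^d}\hat R(\xi)|\xi|^2|\hat\rho_n(t,\xi)|^2 .
$$
By (4.1), $\hat\rho_n(t,\cdot)$ converges uniformly to the continuous function $\hat\rho(t,\cdot)$. On every ball in $\xi$, the sum converges as a Riemann sum. Since its terms are nonnegative,
$$
\liminf_n\langle\nabla\rho_n,\nabla\rho_n\rangle_n\ge(2\pi)^{-d}\int\hat R\,|\xi|^2|\hat\rho|^2d\xi .
$$
Apply Fatou's lemma in time to this term and weak lower semicontinuity to the other dissipation terms. Then (3.2), (3.4) and (3.5) give (1.6) and (1.7). ∎

## 6. Proof of Corollary 2

Fix $\theta_0\ge1$. For $-d<s<2$ define
$$
S_s(x)=\mu_s\int_{\theta_0}^\infty e^{-\theta|x|^2}\theta^{-1-s/2}\,d\theta,\qquad \mu_s=\frac1{2\Gamma(1-s/2)}>0 .
$$
Since $s>-d$, we have $S_s\in L^1$. This function and its derivatives decay exponentially at infinity. From
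$$
\nabla P_s(x)=|x|^{s-2}x=2\mu_s\,x\int_0^\infty e^{-\theta|x|^2}\theta^{-s/2}\,d\theta
$$
we get
$$
\nabla(P_s+S_s)(x)=2\mu_s\,x\int_0^{\theta_0}e^{-\theta|x|^2}\theta^{-s/2}\,d\theta .
$$
So the radial function $P_s+S_s$ extends smoothly across the origin. For $s\ge2$, $P_s$ is already $C^2$, and we put $S_s=0$.

Set $R=c_rS_p-c_aS_q$. Since $p<q$, for large $\theta_0$ this is a superposition of Gaussians with nonnegative weight. Hence (K1) holds.

The function $K-R=c_a(P_q+S_q)-c_r(P_p+S_p)$ is even and $C^2$. If $q>0$, it is asymptotic to $c_a|x|^q/q$ at infinity, with gradient $O(|x|^{q-1})$ and Laplacian $O(|x|^{q-2})$. If $q\le0$, it is bounded below and has bounded first and second derivatives. In both cases, adding a constant gives a function $W$ satisfying (K2).

The kernel (1.2) corresponds to $p=-\alpha$, $c_r=\alpha$, $q=2$ and $c_a=1$. In this case $R$ decays exponentially, and
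$$
0\le R\le|x|^{-\alpha},\qquad W\le C(1+|x|^2),\qquad |\nabla W|\le C(1+|x|).\tag{6.1}
$$
If $d=3$ and $\sqrt{\rho_0}\in H^1$, then $\rho_0\in L^2$, so $\int\rho_0\,R*\rho_0<\infty$. For $\kappa=0$, a finite second moment therefore implies $U(\rho_0)<\infty$. ∎

## 7. Proof of Theorem 3

We use the decomposition (6.1) and write $V=R*\rho$. We have $F(|x+y|)\le C(F(|x|)+F(|y|))$. By Fubini's theorem, (1.3) thus implies $\int\rho_0F(|x|)<\infty$, and it suffices to bound $\int\rho\,(F(|u|)+F(|x|))$. As in [9], we estimate the two moments together.

**Bounds on the force.** Since $\rho u\in L^\infty_tL^1$, every smooth bounded $\omega$ with bounded gradient satisfies
$$
\int\rho(t)\,\omega=\int\rho_0\,\omega+\int_0^t\!\!\int\rho u\cdot\nabla\omega.\tag{7.1}
$$
Take $\omega=|x|^2/(1+\varepsilon|x|^2)$, for which $|\nabla\omega|\le2\sqrt\omega$. Gronwall's lemma and the limit $\varepsilon\to0$ give $\int\rho|x|^2\le C_T$. By (6.1),
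$$
|f|\le\rho\,\big(|\nabla V|+C_T(1+|x|)\big).\tag{7.2}
$$

Since $\alpha<2$, we have $R\in L^p$ for some $p\in(d/2,d)$. Sobolev's inequality bounds $\rho$ in $L^\infty_tL^{d/(d-2)}$ and $\nabla\rho$ in $L^\infty_tL^{d/(d-1)}$. By Young's convolution inequality, $\nabla V\in L^\infty_tL^r$ with $1/r=1/p-1/d$, so that $r>d$. Since $2r/d>2$, Hölder's inequality gives
$$
\int\rho F(|\nabla V|)\le CM+C\|\rho\|_{d/(d-2)}\|\nabla V\|_r^{2r/d}\le C_T.\tag{7.3}
$$

**Truncation of $F$.** Let $y(s)=1+\ln(1+s^2)$. Then $F'(s)=sy(s)$ and $s^2y(s)\le4F(s)$. Put
$$
y_l=y\,\zeta(y/l),\qquad F_l(s)=\int_0^s\sigma y_l(\sigma)\,d\sigma,\qquad \varphi_l(v)=F_l(|v|).
$$
Then $\varphi_l\in\mathcal T$, $F_l\uparrow F$, and $|sy_l'(s)|\le c$ with $c$ independent of $l$. Since $\varphi_l'(v)=y_l(|v|)v$,
$$
H^s:(\varphi_l''(v)H)\ge y_l(|v|)|H^s|^2-c|H|^2\ge-c|H|^2 .
$$
So (5.2) applies to $\varphi_l$, uniformly in $l$.

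Monotonicity of $\zeta$ gives $F_l(s)\ge\zeta(y(s)/l)F(s)\ge s^2y_l(s)/4$. For $0<s\le\sigma$ we also have $y_l(s)\le y_l(\sigma)+c\ln(\sigma/s)$ and $s\ln(\sigma/s)\le\sigma$. Considering separately $|w|\le|v|$ and $|w|>|v|$, we obtain
$$
|\varphi_l'(v)|\,|w|\le4\varphi_l(v)+4\varphi_l(w)+c|w|^2\qquad(v,w\in\mathbb R^d).\tag{7.4}
$$

**Conclusion.** In (5.2), take $\varphi=\varphi_l$ and $\psi=\theta(t)\zeta(x/\ell)$ with $0\le\theta\le1$. Let $\ell\to\infty$, and then let $\theta$ approximate $1_{[0,t]}$. For a.e. $t<T$ this gives
$$
\int\rho\varphi_l(u)(t)\le\int\rho_0F(|u_0|)+c\Lambda_T+\int_0^t\!\!\int|f|\,|\varphi_l'(u)| .
$$
Add (7.1) with $\omega=\varphi_l$. By (7.2)–(7.4) and the bound on $\int\rho(|u|^2+|x|^2)$, the bounded function
$$
N_l(t)=\int\rho\,\big(\varphi_l(u)+\varphi_l(x)\big)\,dx
$$
satisfies $N_l(t)\le C_T+C_T\int_0^tN_l$, with $C_T$ independent of $l$. Gronwall's lemma and monotone convergence as $l\to\infty$ complete the proof. ∎
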